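# Gaudin systems and separation of variables

Claude

*Autonomous unpublished manuscript*

**Abstract**: We show that the general Gaudin system of a simple Lie algebra can be separated by the roots of a polynomial, with coefficients rational on phase space, only if the algebra is of type $A$. This gives a negative answer to a problem of Sklyanin [Sk]. We then construct algebraic, multi-valued separated variables for every algebraically integrable system whose phase space has algebraic canonical coordinates.

## 1. Introduction

Separation of variables is the oldest way of solving a Hamiltonian system, and Sklyanin has argued in [Sk] that it may also be the most general one. Given commuting Hamiltonians $H=(H_1,\dots,H_n)$ on a phase space of dimension $2n$, one looks for canonical coordinates $(x_j,p_j)$ such that
$$p_j=P_j(x_j,H),\qquad j=1,\dots,n.\tag{1.1}$$
Action-angle variables have this property, but they are transcendental. The point is to find $x_j$ which are algebraic functions on phase space (see also [CT], §5.1).

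The basic example is the Gaudin system of a complex simple Lie algebra $\mathfrak g$. Its phase space is a product $\mathcal O_1\times\dots\times\mathcal O_m$ of adjoint orbits, and its Hamiltonians are the spectral invariants of
$$L(z)=K+\sum_{i=1}^m\frac{S_i}{z-z_i},\qquad S_i\in\mathcal O_i,\tag{1.2}$$
where $K\in\mathfrak g$ is fixed.

For $\mathfrak{sl}(N)$ the situation is well understood [Sk, AHH]. One normalises an eigenvector of $L(z)$ by a linear condition and takes its poles. The $x_j$ are then the roots of a polynomial $B(u)$ whose coefficients are rational functions on phase space, and it is this polynomial that one quantises. For the other simple Lie algebras the same recipe gives too many poles. Sklyanin posed the problem of finding a normalisation which works for them ([Sk], end of §3.1). The closest results that we know of are the following.

- The construction extends to Hitchin systems for $GL(N)$, and to other systems of Jacobians of curves on a surface [Hu, GNR].
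- For a general $\mathfrak g$ the level sets are Prym varieties. The symplectic form can still be written as a sum over points of a curve, but with more points than there are degrees of freedom [HM].
- For some Prym systems one can use exactly $n$ points, after passing to a finite cover of phase space. See [SW] for Hitchin systems of classical groups and [FMS] for the Clebsch top.

We prove that Sklyanin's problem has no solution. If $\mathfrak g$ is not of type $A$, then for every $m\geq1$, and for general $K$ and $\mathcal O_i$, no polynomial $B(u)$ with rational coefficients has separated variables as its roots (Theorem (6.1)). We assume nothing about the origin of $B$ or about the momenta $p_j$. The theorem therefore covers all representations, and all normalisations depending rationally on $z$ and on the $S_i$.

We also prove that the obstruction disappears if the coefficients of $B$ are allowed to be algebraic functions. An algebraically integrable system has algebraic separated variables as soon as its phase space has any algebraic canonical coordinates (Theorem (7.1)). This applies to the Gaudin systems of all types, and needs no Lax pair.

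The first theorem is proved by showing that the monodromy of the system is not that of a family of curves. Monodromy of Hitchin systems in type $A$ is computed by vanishing cycles in [Ba]. Our degeneration in types $D$ and $E$ is related to those of Friedman and Smith [FS], and degenerations are used to tell abelian varieties from Jacobians in, for example, [Gw]. For classical Prym varieties with their principal polarisation, which occur in type $D$, the comparison with Jacobians is made in [Sh]. Here we must allow isogenies as well.

Two questions are left open. We do not classify the special values of $K$ and $\mathcal O_i$ for which a rational $B$ exists. Nor do we decide when the coefficients of $B$ can be rational on each level set and multi-valued only in $H$.

Section 2 shows that a rational $B$ produces a family of curves, and section 3 gives two properties of the monodromy of such a family. Section 4 recalls the geometry of the Gaudin system, whose monodromy is studied in section 5. The two are compared in section 6. The last section constructs the multi-valued variables.

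## 2. Separated variables

We work over $\mathbb C$, and "general" means outside a proper Zariski closed subset. An integrable system is a smooth irreducible variety $X$ of dimension $2n$, with an algebraic symplectic form $\omega$ and a dominant map $H:X\to\mathbb C^n$ whose components Poisson commute. Near a general point there are holomorphic functions $\varphi_i$ with
$$\omega=\sum_i dH_i\wedge d\varphi_i.\tag{2.1}$$
Let $\theta_i$ be the restriction of $d\varphi_i$ to the level sets. These forms are dual to the Hamiltonian vector fields, and so are rational.

The system is *algebraically integrable* if each component of the geometric generic fibre of $H$ is birational to a commutative algebraic group, in such a way that the $\theta_i$ become a basis of the invariant 1-forms.

**Definition**: *Holomorphic functions $x_1,\dots,x_n$ on a small open ball in $X$ are* separated variables *if $\omega=\sum dp_j\wedge dx_j$ for some functions $p_j$ of the form (1.1), with $P_j$ holomorphic. They are* algebraic *if the $x_j$ and $p_j$ are algebraic over $\mathbb C(X)$. They are* single-valued *if $B(u)=\prod_j(u-x_j)$ has its coefficients in $\mathbb C(X)$.*

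One can replace an $x_j$ by a function of $x_j$, changing $p_j$ accordingly. Additional variables which are logarithms of rational functions, as in [AHH], thus fall under the single-valued case.

Set $f_{ij}=\partial P_j/\partial H_i$. Then $\omega=\sum f_{ij}\,dH_i\wedge dx_j$. Hence $(x,H)$ are local coordinates, and comparison with (2.1) gives
$$\theta_i=\sum_j f_{ij}(x_j,H)\,dx_j.\tag{2.2}$$

**Proposition (2.3)**: *Consider an algebraically integrable system whose general level set $F_b$ is irreducible, and let $A_b$ be the Albanese variety of a smooth projective model of $F_b$. Suppose that there are single-valued separated variables. Then over some dense Zariski open set $U\subset\mathbb C^n$ there is a family of smooth projective curves $C_b$, possibly disconnected, with an isomorphism of local systems $H_1(A_b,\mathbb Q)\simeq H_1(C_b,\mathbb Q)$.*

**Proof**: Let $k=\mathbb C(H)$, and let $F$ be the generic fibre. The field $k'=\mathbb C(X)(x_1,\dots,x_n)$ is Galois over $\mathbb C(X)$, and the $dx_j$ are a basis of $\Omega^1_{k'/k}$. By (2.2) the $f_{ij}$ lie in $k'$, and the Galois group permutes the $n$ points
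$$Q_j=(x_j,f_{1j},\dots,f_{nj})\in\mathbb A^{n+1}(k').$$
Since $df_{ij}\wedge dx_j=0$ in $\Omega^2_{k'/k}$, each $f_{ij}$ is algebraic over $k(x_j)$. The closure over $k$ of the points $Q_j$ is therefore a curve. Let $C$ be its smooth projective model.

The divisor $\sum Q_j$ defines a rational map $\psi$ from $F$ to $\mathrm{Sym}^nC$ over $k$. It is generically finite, because the $x_j$ are independent. Over $\bar k$ it dominates one component $\prod_\nu\mathrm{Sym}^{n_\nu}C_\nu$, where the $C_\nu$ are the components of $C_{\bar k}$. The numbers $n_\nu$ are invariant under $\mathrm{Gal}(\bar k/k)$, and every $k$-component of $C$ contains some $Q_j$. So all the $n_\nu$ are positive. We obtain a homomorphism $A\to\mathrm{Jac}(C)$ over $k$, for which pull-back of 1-forms is injective.

This pull-back is also surjective. A holomorphic 1-form on $A$ gives an invariant form on the group $F$, hence a combination of the $\theta_i$. By (2.2) it equals $\sum_jQ_j^*\beta$ for a rational 1-form $\beta$ on $C$. Now a rational form is regular if its pull-back by a generically finite dominant map of smooth projective varieties is regular, as one sees by taking the trace. Applying this to $\psi$, we find that $\beta$ is holomorphic.

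Thus $A\to\mathrm{Jac}(C)$ is an isogeny over $k$, and it spreads out over an open set $U$. ∎

## 3. Monodromy of families of curves

We fix the sign of the intersection form on a curve so that the Picard–Lefschetz formula for a vanishing cycle $\gamma$ reads $x\mapsto x+(x\cdot\gamma)\gamma$.

A *transvection* of a rational vector space is a unipotent map $T$ with $T-1$ of rank one. For two transvections, set
$$\tau(T,T')=-\mathrm{tr}\,\big((T-1)(T'-1)\big).$$
Suppose that they preserve a lattice $\Lambda$ with a unimodular alternating form. Then
$$Tx=x+c\,(x\cdot\epsilon)\,\epsilon,\tag{3.1}$$
with $\epsilon\in\Lambda$ primitive and $c$ a non-zero integer, and similarly for $T'$. One finds
$$\tau(T,T')=cc'(\epsilon\cdot\epsilon')^2.\tag{3.2}$$
This is the first property that we will use. The second is the positivity of the "conorms" of [CS] for the lattice of cycles of a graph; see also [CKS].

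**Lemma (3.3)**: *Consider a family of smooth projective curves over a punctured disc, meromorphic at the origin. Suppose that its monodromy $T$ on $\Lambda=H_1(C,\mathbb Z)$ satisfies $(T-1)^2=0$.*

1) *The form $Q(x)=x\cdot(T-1)x$ is positive semi-definite.*

2) *Let $R$ be the quotient of $\Lambda$ by the radical of $Q$. For $\xi\in R/2R$, let $\phi(\xi)$ be the minimum of $Q$ on the class $\xi$. Then, for every subgroup $Z\subset R/2R$ and every non-trivial character $\chi$ of $Z$,*
$$\sum_{\xi\in Z}\chi(\xi)\phi(\xi)\leq0.\tag{3.4}$$

**Proof**: A finite base change multiplies $Q$ by a positive integer, so we may assume that the family is semistable. Intersection with the vanishing cycles maps $\Lambda$ onto the lattice of cycles of the dual graph of the central fibre. The Picard–Lefschetz formula gives $Q(x)=\sum_f\ell_fx_f^2$, where $f$ runs over the edges and $\ell_f>0$. This proves 1), and identifies $R$ with the lattice of cycles.

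The edges on which a class $\xi$ is odd form a subgraph with even valencies. An Eulerian orientation of it gives a representative of $\xi$ with coefficients $\pm1$ on these edges and $0$ elsewhere. Hence
$$\phi(\xi)=\tfrac12\sum_f\ell_f\big(1-(-1)^{\xi_f}\big),$$
and (3.4) follows from the orthogonality of characters. ∎

## 4. Gaudin systems and cameral curves

Let $\mathfrak g$ have rank $r$, Cartan subalgebra $\mathfrak h$, roots $\mathcal R$ and Weyl group $W$. We identify $\mathfrak h_{\mathbb Q}$ with its dual by an invariant inner product $(\ ,\ )$. Basic invariants, of degrees $2=d_1<d_2\leq\dots\leq d_r$, give the quotient map
$$\pi:\mathfrak h\to\mathfrak h/W=\mathbb C^r,$$
and we also write $\pi$ for its extension to $\mathfrak g$. The discriminant $D$ is defined by $D\circ\pi=\prod_{\alpha\in\mathcal R}\alpha$.

Fix $m\geq1$ and distinct points $z_1,\dots,z_m\in\mathbb C$. Take $K$ and the $\mathcal O_i$ regular semisimple. The phase space $X=\prod\mathcal O_i$ has dimension $2n$, where
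$$n=m|\mathcal R_+|=m\sum_i(d_i-1).$$

Let $\mathcal A$ be the vector space of polynomial maps $a:\mathbb C\to\mathbb C^r$ with $\deg a_i\leq md_i$. Since $md_i\geq2$, the 2-jet of $a$ at any one point can be prescribed arbitrarily. The values at the $z_i$ and the top coefficients define a linear surjection
$$\mathrm{ev}:\mathcal A\to(\mathbb C^r)^{m+1}.\tag{4.1}$$

Put $\Phi(z)=L(z)\prod(z-z_i)$. The Hamiltonians of the Gaudin system are given by the map $H:\Phi\mapsto\pi(\Phi)$. It takes its values in one fibre $\mathcal B\simeq\mathbb C^n$ of (4.1). General $K$ and $\mathcal O_i$ give a general fibre.

Let $\mathcal A^0$ be the set of $a$ for which $D(a(z))$ has $2n$ distinct zeros. For $a\in\mathcal A^0$, the *cameral curve* $\Sigma_a$ is the smooth completion of $\{(z,v):\pi(v)=a(z)\}$. It is a $W$-cover of $\mathbb P^1$. The spaces
$$V_a=\big(H_1(\Sigma_a,\mathbb Q)\otimes\mathfrak h_{\mathbb Q}\big)^W\tag{4.2}$$
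form a local system $V$ on $\mathcal A^0$. The intersection form and the inner product give it a symplectic form $\langle\ ,\ \rangle$. We will use the following known result.

**Theorem (4.3)**: *The Gaudin system is algebraically integrable. Its general level set $H^{-1}(a)$ is an open subset of a torsor under a semi-abelian variety. The abelian quotient $A_a$ of this variety satisfies $H_1(A_a,\mathbb Q)\simeq V_a$, as local systems.*

This is the abelianisation of Higgs bundles ([Fa], [DG], [Ng, §4]), and we recall the translation. Let $G$ be the simply connected group of $\mathfrak g$. For $a\in\mathcal A^0$, the $\mathcal O(m)$-valued $G$-Higgs bundles on $\mathbb P^1$ with invariants $a$ are permuted simply transitively by the torsors under the regular centraliser. The isomorphism classes of these torsors form an abelian variety, naturally isogenous to the Prym variety with homology (4.2).

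A framing at infinity which takes the Higgs field to $K$ extends this variety by a torus. The level set is the open part on which the $G$-bundle is trivial. The Hamiltonian flows multiply the transition functions by one-parameter subgroups of the centraliser, and so are translations ([RS], [Ma]).

## 5. Monodromy of the Gaudin system

In this section $r\geq2$. We denote by $\Gamma$ the monodromy group of $V$ over $\mathcal A^0$.

*5.i. Split cameral curves*

Call a polynomial $\lambda:\mathbb C\to\mathfrak h$ of degree $m$ *generic* if $\prod_{\alpha>0}\alpha(\lambda(z))$ has $n$ distinct zeros. We write these zeros as $z_e$, $e\in E$, and let $\alpha_e$ be the positive root vanishing on $\lambda(z_e)$. By Lagrange interpolation, a general fibre $\mathcal B$ contains a point $a_0=\pi\circ\lambda$ with $\lambda$ generic and all $\lambda(z_i)$ regular.

The polynomial $D(a_0(z))$ has a double zero at each $z_e$. For $a$ near $a_0$, let $s_e(a)$ be the critical value of $D(a(z))$ near $z_e$. Near $a_0$, the set $\mathcal A^0$ is given by $\prod s_e\neq0$.

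**Lemma (5.1)**: *The functions $s_e$ are local coordinates on $\mathcal B$ at $a_0$.*

**Proof**: Let $\dot a$ be tangent to $\mathcal B$ and killed by all the $ds_e$. Set $\dot\lambda(z)=(d\pi_{\lambda(z)})^{-1}\dot a(z)$.

Near $\lambda(z_e)$ the map $\pi$ has the form $(y,w)\mapsto(y^2,w)$, with $y=\alpha_e$. The condition $ds_e(\dot a)=0$ says that the first component of $\dot a$ vanishes at $z_e$. As $y(\lambda(z))$ has a simple zero there, $\dot\lambda$ is regular at $z_e$. So $\dot\lambda$ is a polynomial.

The top coefficient of $\lambda$ is regular and those of $\dot a$ vanish, so homogeneity gives $\deg\dot\lambda<m$. But $\dot\lambda$ vanishes at $z_1,\dots,z_m$. Hence $\dot\lambda=0$ and $\dot a=0$. Finally, $|E|=n=\dim\mathcal B$. ∎

Since the $z_i$ can be chosen freely, the $ds_e$ are independent on $\mathcal A$ for every generic $\lambda$.

Let $T_e$ be the monodromy of $V$ about $s_e=0$. The curve over $a_0$ is the union of the $|W|$ rational curves $v=w\lambda(z)$, and it has $|W|/2$ nodes over each $z_e$. Let $\gamma_e$ be the vanishing cycle of the node which lies on $v=\lambda(z)$, oriented as a boundary of that component.

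The reflection in $\alpha_e$ reverses $\gamma_e$. For $x\in V$, the element $x\cdot\gamma_e$ of $\mathfrak h_{\mathbb Q}$ is therefore a multiple $\mu_e(x)\alpha_e$ of the root. Put $\delta_e=\sum_{w\in W}w\gamma_e\otimes w\alpha_e$. The Picard–Lefschetz formula gives
$$T_ex=x+\tfrac12\mu_e(x)\,\delta_e,\qquad \mu_e(x)=\frac{\langle x,\delta_e\rangle}{|W|\,(\alpha_e,\alpha_e)}.\tag{5.2}$$
The vanishing cycles are disjoint, so $(T_e-1)(T_{e'}-1)=0$.

**Lemma (5.3)**: *The image of $\mu=(\mu_e):V\to\mathbb Q^E$ is $\{x:\sum_ex_e\alpha_e=0\}$.*

**Proof**: Intersection with the vanishing cycles maps $H_1(\Sigma_a)$ onto the kernel of the boundary map $C_1\to C_0$ of the dual graph. Tensor with $\mathfrak h_{\mathbb Q}$ and take invariants. The group $W$ acts simply transitively on the vertices, and each edge is reversed by a reflection. The boundary map thus becomes the sum $\bigoplus_e\mathbb Q\alpha_e\to\mathfrak h_{\mathbb Q}$. ∎

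Every positive root occurs in a linear relation among positive roots. So $\mu_e\neq0$, and $T_e$ is a transvection.

*5.ii. Nodal transvections*

We call the conjugates of the $T_e$ in $\Gamma$ *nodal transvections*.

Fix a root length. Consider the pairs $(a,z)$ such that $a(z)$ is the image of a point lying on just one mirror, of that length, and $D\circ a$ has a double zero at $z$. These are irreducible conditions on the 2-jet of $a$ at $z$. The closure $\Delta_{|\alpha|}$ of the set of such $a$ is therefore irreducible. It is a hypersurface, since it contains the corresponding germs $s_e=0$. As the meridians of an irreducible hypersurface are conjugate, the monodromy about any meridian of $\Delta_{|\alpha|}$ is a nodal transvection.

**Lemma (5.4)**: *Let $\mathcal B$ be a general fibre of (4.1), and $U$ a dense Zariski open subset of $\mathcal B\cap\mathcal A^0$. The monodromy group of $V$ over $U$ contains all the nodal transvections.*

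**Proof**: Over a dense Zariski open subset of its target, the restriction of ev to $\mathcal A^0$ is a topological fibre bundle [Ve]. The fundamental group of the total space of this bundle surjects onto $\pi_1(\mathcal A^0)$. So the image of $\pi_1(\mathcal B\cap\mathcal A^0)$ in $\Gamma$ is normal. By Lemma (5.1) it contains the $T_e$. Finally, $\pi_1(U)$ surjects onto $\pi_1(\mathcal B\cap\mathcal A^0)$. ∎

**Lemma (5.5)**: *If $\mathcal R$ has two root lengths, there are nodal transvections $T,T'$ for which $\tau(T,T')$ is positive and is not the square of a rational number.*

**Proof**: Let $V_s$ and $V_l$ be the spans of the $\Gamma$-translates of the $\delta_e$ with $\alpha_e$ short and long respectively. By Deligne's semisimplicity theorem ([De], 4.2.6), $V_s$ has an invariant complement $V'$. For a short nodal transvection $T$ we have $(T-1)V'\subset V'\cap V_s=0$. Hence $V'\subset V_s^\perp$, and the two are equal by dimension.

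Suppose that $V_l$ is orthogonal to $V_s$. Then $V_s\cap V_l=0$, so the short terms of any linear relation among the $\mu_e$ form a relation by themselves. By Lemma (5.3) the relations are exactly
$$\sum_e\alpha_e(v)\mu_e=0,\qquad v\in\mathfrak h_{\mathbb Q}.$$
The short roots span, and so do the long ones. Every non-zero relation therefore has terms of both kinds, which is a contradiction.

So there are translates $\delta,\delta'$, belonging to a short root $\alpha$ and a long root $\alpha'$, with $\langle\delta,\delta'\rangle\neq0$. By (5.2) their transvections satisfy
$$\tau(T,T')=\frac{\langle\delta,\delta'\rangle^2}{4|W|^2(\alpha,\alpha)(\alpha',\alpha')}.$$
This is $2$ or $3$ times a non-zero square. ∎

*5.iii. Cusps and triple points*

Some values of $\tau$ can be computed locally. Suppose that $a_1(0)=\pi(v)$, where the stabiliser of $v$ is a symmetric group $\mathfrak S_k$ with $k=2$ or $3$, and that $D\circ a_1$ is not identically zero. Near $\pi(v)$ one can identify $\mathfrak h/W$ with $\mathfrak h/\mathfrak S_k$. Each $a$ near $a_1$ then defines, over a small disc $\Omega$ about $0$, a $k$-sheeted plane curve $Y_a$.

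As representations of $\mathfrak S_k$, the space $\mathfrak h_{\mathbb Q}$ and the permutation representation differ by trivial summands. These contribute nothing to $H_1$ over a disc. The part of (4.2) which comes from $\Omega$ is thus $H_1(Y_a)$, and likewise for homology relative to the boundary. If a monodromy $T$ is supported over $\Omega$, then $T-1$ factors through the variation map:
$$V\to H_1(Y_a,\partial Y_a)\to H_1(Y_a)\to V.$$
The composite $H_1(Y_a)\to V\to H_1(Y_a,\partial Y_a)$ is the natural map, so traces of products of such operators can be computed on $H_1(Y_a)$. In particular, if two nodal transvections come from vanishing cycles $\gamma,\gamma'$ of $Y_a$, then
$$\tau(T,T')=(\gamma\cdot\gamma')^2.\tag{5.6}$$
For transvections supported over disjoint discs, $\tau=0$.

In the two cases below, the family $Y_a$ will be a versal deformation of $Y_{a_1}$. Its discriminant is then an irreducible germ, contained in $\Delta_{|\alpha|}$. So every vanishing cycle of the singularity gives a nodal transvection.

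**Lemma (5.7)**: *For every nodal transvection $T$ there is a nodal transvection $T'$ with $\tau(T,T')=1$.*

**Proof**: By conjugation it suffices to treat one $T$ for each root length. Let $v$ be a general point of a mirror. The quadratic invariant is not constant on the mirror, so $\partial_iD(\pi(v))\neq0$ for some $i\geq2$.

Choose $a_1$ with $a_1(0)=\pi(v)$ and with a 2-jet for which $D(a_1(z))=O(z^3)$. As $md_i\geq3$, we can add a multiple of $z^3$ to the $i$-th component to make the order exactly three. The double cover $Y_{a_1}$ then has a cusp. Its deformation $Y_a$ is versal, because the jets of $a$ vary freely. A cusp has two vanishing cycles which meet once, and we apply (5.6). ∎

A *triangle* is a triple $e_1,e_2,e_3\in E$ with $\alpha_{e_1}+\alpha_{e_2}=\alpha_{e_3}$.

**Lemma (5.8)**: *Let $\mathcal R$ be simply laced. For every triangle there is a nodal transvection $T$ such that $\tau(T,T_e)$ is $1$ for $e$ in the triangle and $0$ for the other $e\in E$.*

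**Proof**: Fix the three roots. The vanishing of these roots on $\lambda$ at three given distinct points imposes three independent linear conditions on $\lambda$. So the space of generic $\lambda$ with such a triangle marked is connected. By Lemma (5.1), the family $(T_e)$ is locally constant on this space up to simultaneous conjugation. It is therefore enough to treat one point of it.

Take $\lambda_1$ general among the polynomials on which the three roots vanish at $z=0$. The other zeros $z_e$ remain simple and distinct. For $a_1=\pi\circ\lambda_1$, the curve
$$Y_{a_1}:\quad y^3+g_2(z)y+g_3(z)=0$$
has an ordinary triple point. Its Tjurina algebra is spanned by $1,z,z^2,y,yz$. The 2-jets of $g_2$ and $g_3$ vary freely with $a$, so $Y_a$ is versal.

For a generic $\lambda$ near $\lambda_1$, the three branches move apart and meet in three nodes, which form a triangle. The three-nodal curves form a connected stratum of the versal deformation. Their vanishing cycles are the ends of a $D_4$ diagram, whose central vanishing cycle meets each of them once [AC]. We take for $T$ the transvection of the central cycle, and apply (5.6). ∎

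## 6. Single-valued separation of variables

**Theorem (6.1)**: *Let $\mathfrak g$ be a complex simple Lie algebra, and let $z_1,\dots,z_m$ be distinct points, $m\geq1$. For general $K$ and general orbits $\mathcal O_i$, the Gaudin system (1.2) has single-valued separated variables if and only if $\mathfrak g\simeq\mathfrak{sl}(r+1)$.*

The existence in type $A$ is the construction of [AHH] and [Sk, §3.1]. By Proposition (2.3) and Theorem (4.3), the converse follows from the next statement, which we prove in the rest of this section.

**Proposition (6.2)**: *Let $\mathfrak g$ not be of type $A$, and let $\mathcal B$ be a general fibre of (4.1). There is no family of smooth projective curves $C_a$, over a dense Zariski open set $U\subset\mathcal B\cap\mathcal A^0$, with $H_1(C_a,\mathbb Q)\simeq V_a$ as local systems.*

Suppose that there is one. Then $\Lambda=H_1(C_a,\mathbb Z)$ is a lattice in $V$ with a unimodular form $x\cdot y$. By Lemma (5.4), both are preserved by the nodal transvections, which therefore have the form (3.1). Lemma (5.7) and (3.2) show that
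$$c=\pm1\quad\text{for every nodal transvection.}\tag{6.3}$$

*6.i. Types $B$, $C$, $F$ and $G$*

By (3.2) and (6.3), $|\tau(T,T')|$ is a square for any two nodal transvections. This contradicts Lemma (5.5).

*6.ii. Types $D$ and $E$*

We work near a point $a_0=\pi\circ\lambda$ of $\mathcal B$, as in 5.i. Write $T_e$ in the form (3.1), with $c_e=\pm1$ and $\epsilon_e$ primitive, and set $\nu_e(x)=x\cdot\epsilon_e$. We first show that, for suitable signs of the $\epsilon_e$,
$$\nu(\Lambda)=R,\qquad\text{where}\quad R=\Big\{x\in\mathbb Z^E:\ \sum_ex_e\alpha_e=0\Big\}.\tag{6.4}$$

The forms $\mu_e$ and $\nu_e$ both define the fixed hyperplane of $T_e$, so $\mu_e=k_e\nu_e$ with $k_e\in\mathbb Q^*$. Given a triangle, let $\epsilon\in\Lambda$ be the vector of the transvection in Lemma (5.8). By (3.2), $\nu(\epsilon)$ has entries $\pm1$ on the triangle and $0$ elsewhere. By Lemma (5.3), $\mu(\epsilon)$ is then a multiple of
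$$[e_1]+[e_2]-[e_3].\tag{6.5}$$
So $|k_e|$ is constant on each triangle. As $\mathcal R$ is irreducible, it is constant on $E$.

After changing signs of the $\epsilon_e$, all the $k_e$ are equal. Then $\nu(\Lambda)$ lies in $R$ and contains all the vectors (6.5).

These vectors generate $R$. Indeed, if $\alpha_e=\alpha_{e'}$, then $[e]-[e']$ is a difference of two of them. By induction on height, every $[e]$ is congruent modulo them to a combination of $r$ fixed elements, one for each simple root, and the simple roots are independent. This proves (6.4).

Now let $t_e$ be positive integers. By Lemma (5.1), the equations $s_e=b_e\zeta^{t_e}$ define an arc in $\mathcal B$ with parameter $\zeta$. For suitable constants $b_e$, it lies in $U$ for all small $\zeta\neq0$. Its monodromy is $1+\sum t_e(T_e-1)$, and the form of Lemma (3.3) is
$$Q=\sum_et_ec_e\nu_e^2.$$
Since this is semi-definite for all choices of the $t_e$, every $c_e$ equals $1$. Consequently, **the lattice $R$ with the form $\sum t_ex_e^2$ satisfies (3.4), for all positive integers $t_e$.** We will choose weights for which it does not.

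The system $\mathcal R$ contains a subsystem $D_4$. Write its roots as $\pm\beta_j$ and $\frac12(\pm\beta_1\pm\beta_2\pm\beta_3\pm\beta_4)$, where the $\beta_j$ are orthogonal. Choose $f_1,\dots,f_4\in E$ with roots $\pm\beta_1,\dots,\pm\beta_4$. Choose also distinct $e_1,\dots,e_4\in E$ whose roots are half-sums.

Let $R_0$ be the primitive sublattice of $R$ supported on these eight elements. The coordinates at $e_1,\dots,e_4$ identify it with
$$\{x\in\mathbb Z^4:\ x_1+x_2+x_3+x_4\ \text{even}\}.$$
Take $Z=R_0/2R_0\subset R/2R$ and $\chi(x)=(-1)^{x_1+x_2}$. Give weight $1$ to the $f_j$, weight $M$ to the $e_j$, and weight $M^2$ to the rest of $E$.

A vector outside $R_0$ has $Q\geq M^2$. So, as $M\to\infty$, the ratio $\phi(\xi)/M$ tends to the minimum of $x_1^2+\dots+x_4^2$ on the class $\xi\in Z$. The sixteen classes are as follows.

| Representatives | Number of classes | Minimum | $\chi$ |
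|---|---|---|---|
| $0$ | 1 | 0 | $+1$ |
| $(1,\pm1,0,0)$, $(0,0,1,\pm1)$ | 4 | 2 | $+1$ |
| the other vectors of norm 2 | 8 | 2 | $-1$ |
| $(2,0,0,0)$, $(1,1,1,\pm1)$ | 3 | 4 | $+1$ |

Therefore
$$\lim_{M\to\infty}\frac1M\sum_{\xi\in Z}\chi(\xi)\phi(\xi)=8-16+12=4>0,$$
which contradicts (3.4). This proves Proposition (6.2) and Theorem (6.1). ∎

*Remark*: In type $A$, the lattice (6.4) is the lattice of cycles of the complete graph on $r+1$ vertices with each edge taken $m$ times. This is the dual graph of the split spectral curve, and no contradiction arises.

## 7. Multi-valued separation of variables

We say that $X$ has *algebraic canonical coordinates* if $\omega=\sum_{i=1}^n d\eta_i\wedge dq_i$ for some functions $q_i,\eta_i$ algebraic over $\mathbb C(X)$. This condition does not involve the Hamiltonians.

**Theorem (7.1)**: *An algebraically integrable system has algebraic separated variables if and only if its phase space has algebraic canonical coordinates. One can then take the functions $P_j$ of (1.1) to be branches of a single algebraic function.*

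**Proof**: The condition is clearly necessary. Conversely, take such coordinates near a general point. After a constant affine symplectic change, $q$ vanishes at this point and $(q,H)$ are local coordinates.

The form $\sum\eta_i\,dq_i$ is closed on the level sets. Let $S(q,H)$ be its primitive which vanishes at $q=0$. Then $\varphi_i=\partial S/\partial H_i$ satisfies (2.1) and vanishes at $q=0$. Define a local addition on each level set by
$$\varphi(q\oplus q',H)=\varphi(q,H)+\varphi(q',H).\tag{7.2}$$
The $\theta_i$ are the invariant forms, so this is the law of the algebraic group, with origin at $q=0$. Hence $q\oplus q'$ is an algebraic function of $(q,q',H)$.

For small $\varepsilon$, set $\gamma(u)=\varepsilon(u,u^2,\dots,u^n)$. Define $x_1,\dots,x_n$ by the equation
$$q=\gamma(x_1)\oplus\dots\oplus\gamma(x_n).\tag{7.3}$$
We have $\partial q_i/\partial x_j=\varepsilon\,i\,x_j^{i-1}+O(\varepsilon^2)$, and this matrix is invertible near $x=(1,2,\dots,n)$. So (7.3) defines the $x_j$ as algebraic functions on $X$.

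Put $\widetilde S(x,H)=\sum_jS(\gamma(x_j),H)$. By (7.2) and (7.3), $\partial\widetilde S/\partial H_i=\varphi_i(q,H)$. The other derivatives of $\widetilde S$ are
$$p_j=\frac{\partial\widetilde S}{\partial x_j}=P(x_j,H),\qquad P(u,H)=\sum_i\eta_i(\gamma(u),H)\,\gamma_i'(u),\tag{7.4}$$
and $P$ is algebraic. Differentiating the identity $d\widetilde S=\sum p_j\,dx_j+\sum\varphi_i\,dH_i$ gives
$$\sum_j dp_j\wedge dx_j=\sum_i dH_i\wedge d\varphi_i=\omega.\qquad∎$$

**Corollary (7.5)**: *Every algebraically integrable system on a cotangent bundle, or on a product of regular semisimple adjoint orbits, has algebraic separated variables. This includes the Gaudin systems of section 4 for every $\mathfrak g$, and the Hitchin systems [Hi, Fa] for every reductive group.*

**Proof**: On $T^*Y$, take for $q$ a transcendence basis of $\mathbb C(Y)$, and for $\eta$ the conjugate momenta. A regular semisimple orbit is a twisted cotangent bundle of the flag variety, and the twist is trivial over the big cell. ∎

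*Remarks*: 1) Equation (7.3) is an Abel sum, as in Jacobi's inversion problem and in the examples of [SW] and [FMS]. The curve on which it is taken need not be a spectral curve: one obtains a suitable curve by restricting the Hamilton–Jacobi function $S$ to $\gamma$. For the general Gaudin system outside type $A$, Theorem (6.1) shows that no choice of curve makes the symmetric functions of the $x_j$ rational.

2) The translations $q\mapsto q\oplus\gamma(u)$ are commuting algebraic canonical transformations which preserve $H$. They are generated by the functions $S(\gamma(u),H)$, so the variable conjugate to $u$ is $P(u,H)$. They are thus Bäcklund transformations with the spectrality property of [KS]. For systems of Jacobians, such transformations are constructed in [KV].
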